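\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
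\newcommand{\mm}{\mathfrak m}
\renewcommand{\O}{\mathscr O}
\newcommand{\C}{\mathscr C}
\newcommand{\M}{\mathscr M}


\begin{document}

\title[Group scheme-theoretical categories without descent]{Finite group scheme-theoretical categories without descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18M20, 16T05, 14L15}
\keywords{finite group schemes; twisted equivariant sheaves; exact module categories; projective covers; unimodularity}

\begin{abstract}
Let $\C=\C(G,\omega,H,\psi)$ be a finite group scheme-theoretical category, in any characteristic and with any associator. Gelaki and Sanmarco described the simple objects and projective covers of all indecomposable exact $\C$-module categories, and showed that $\C$ is unimodular exactly when the modular characters satisfy $\delta_G|_H=\delta_H^2$. We give short elementary proofs of these theorems. One adjunction and one dimension count take the place of quotient schemes, faithfully flat descent and corings.
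\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this paper is to give a short proof of the structure theorem of Gelaki and Sanmarco \cite{GS2} for module categories over a finite group scheme-theoretical category
\[
\C:=\C(G,\omega,H,\psi).
\]
The data, introduced in \cite{G}, consist of a finite group scheme $G$ over an algebraically closed field $k$, a $3$-cocycle $\omega$ on $G$, a closed subgroup scheme $H$, and a $2$-cochain $\psi$ on $H$ with $d\psi=\omega|_H$. The characteristic of $k$ is arbitrary.

The pair $(H,\psi)$ defines a coalgebra $\O(H)_\psi$ in the tensor category $\Coh(G,\omega)$, and $\C$ is its category of bicomodules. Every indecomposable exact $\C$-module category is the category $\M$ of $(\O(H)_\psi,\O(K)_\eta)$-bicomodules for a second such pair $(K,\eta)$.

For a double coset $Z=HgK$, let $\M_Z\subseteq\M$ be the subcategory killed by the ideal of $Z$. The stabilizer $L^g=H\cap gKg^{-1}$ carries a $2$-cocycle $\xi_g$, given in \eqref{eq:xi}. The theorem provides an equivalence and a decomposition
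\[
\Ind_Z:\Rep(L^g,\xi_g)\xrightarrow{\simeq}\M_Z,\qquad
\M=\bigoplus_Z\overline{\M_Z},
\]
where the bar denotes Serre closure. The simple objects of $\M$ are the $\Ind_Z(V)$ with $V$ simple, and their projective covers have underlying sheaves
\[
P_\M(\Ind_Z(V))\cong\O(X_Z)\ot_kP_{(L^g,\xi_g)}(V).
\]
Here $X_Z$ is the union of the connected components of $G$ that meet $Z$. These statements, with the construction of the covers from idempotents, are \cite[Theorems~5.1 and 5.4]{GS2}. We prove them as Theorems~\ref{thm:simples} and \ref{thm:projectives} and Corollary~\ref{cor:decomposition}. In Theorem~\ref{thm:unimodular} we also prove the second main result of that paper \cite[Theorem~6.16]{GS2}, that $\C$ is unimodular if and only if $\delta_G|_H=\delta_H^2$.

The proof in \cite{GS2} realizes $Z$ as the quotient $L^g\backslash(H\times K)$, builds explicit descent data in an intermediate category, and applies faithfully flat descent. It then studies projectives through the dual algebra of a coring and its reductions modulo invariant ideals. We replace all of this by two observations. The forgetful functor to sheaves has a right adjoint given by a single formula (Lemma~\ref{lem:cofree}), and every object of $\M_Z$ is free over $\O(Z)$ by a dimension count (Lemma~\ref{lem:free}). Together they yield
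\begin{equation}\label{eq:intro}
\Hom_\M(M,\Ind_Z(V))\cong\Hom_{(L^g,\xi_g)}(M_g,V)
\qquad\text{for all }M\in\M,
\end{equation}
where $M_g$ is the fiber at $g$. Taking $M$ in $\M_Z$ gives the equivalence, taking $M$ simple gives the classification, and taking $M$ projective gives the covers. For unimodularity we compare the vectors killed by the augmentation ideal in $P_\C(\one)$ and in its socle. Besides the basic theory of finite-dimensional algebras, the proofs use only the standard facts on integrals of finite-dimensional Hopf algebras.

For finite groups in characteristic zero, the description by double cosets is due to Ostrik \cite{O}; see also \cite{GN}. Group schemes with $\omega=1$ were considered in \cite{GS1}, and some points there are corrected in \cite{GS2}. From \cite{GS2} we take the statements, the multiplier \eqref{eq:Phi}, and the idea of finding the socle of $P_\C(\one)$ by comparing the socles of $\O(G)$ and $\O(H)$. None of its results is assumed.

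Our tools have well-known untwisted ancestors. Lemma~\ref{lem:cofree} is a form of Frobenius reciprocity \cite[I.3.4]{J}. For a trivial multiplier, Lemma~\ref{lem:free} and Theorem~\ref{thm:orbit}(2) are a commutative case of Skryabin's theorem on Hopf modules over coideal subalgebras \cite[Theorem~6.1]{Sk}, which builds on work of Masuoka \cite{Ma} and Masuoka--Wigner \cite{MW}. Our dimension count is a finite-length substitute for the argument with Fitting ideals in \cite[\S1]{Sk}. The point here is that these arguments are insensitive to the twisting, and that \eqref{eq:intro} also controls the objects outside $\M_Z$. General approaches to unimodularity of dual categories, through Nakayama functors, can be found in \cite{Sh,Y}; we do not need them.

In \S\ref{sec:prelim} we set up twisted equivariant sheaves and construct the right adjoint. Section~\ref{sec:orbit} proves \eqref{eq:intro} for any action on a finite scheme. Section~\ref{sec:double} translates bicomodules into equivariant sheaves. The simple objects and projective covers are determined in \S\ref{sec:modules}, and unimodularity is settled in \S\ref{sec:unimodular}.

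\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The ground field $k$ is algebraically closed. Schemes are finite over $k$, and $|X|$ stands for $\dim_k\O(X)$. A sheaf on $X$ is a finite-dimensional $\O(X)$-module. Cochains take values in $\Gm$ and are normalized. Our terminology for tensor categories is that of \cite{EGNO}.

Unless it is declared closed, a point $x$ of $X$ is an element of $X(B)$ for an arbitrary commutative $k$-algebra $B$. For a sheaf $S$ we put
\[
S_x:=S\ot_{\O(X)}B.
\]
At a closed point this is the fiber $S/\mm_xS$. Families of maps indexed by points are always $B$-linear and compatible with change of $B$. By Yoneda's lemma, such a family amounts to one map of sheaves, its value at the universal point.

The support of $S$ is the set of closed points with nonzero fiber. Since $\O(X)$ is a product of local algebras, Nakayama's lemma has three consequences that we use freely. A nonzero sheaf has nonempty support. A sheaf whose closed fibers all have dimension $n$ is a quotient of $\O(X)^n$. A projective sheaf is free over each local factor.

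\subsection{Twisted equivariant sheaves}
Let a finite group scheme $F$ act on $X$ from the right, by $\mu(x,a)=xa$. A \emph{multiplier} is an invertible function $\Phi$ on $X\times F\times F$ with $\Phi(x;1,a)=\Phi(x;a,1)=1$ and
\begin{equation}\label{eq:cocycle}
\Phi(x;a,b)\,\Phi(x;ab,c)=\Phi(xa;b,c)\,\Phi(x;a,bc).
\end{equation}

\begin{definition}
An object of $\Coh^{(F,\Phi)}(X)$ is a sheaf $S$ on $X$ with a family of isomorphisms $\theta_a:S_x\to S_{xa}$, called its \emph{transport}, such that $\theta_1=\id$ and
\begin{equation}\label{eq:transport}
\theta_b\theta_a=\Phi(x;a,b)\,\theta_{ab}\qquad\text{on }S_x.
\end{equation}
Morphisms are the sheaf maps that commute with the transport.
\end{definition}

The transport is an isomorphism $p_1^*S\to\mu^*S$ on $X\times F$. The projection $p_1$ is flat, and so is $\mu$, which differs from $p_1$ by the automorphism $(x,a)\mapsto(xa,a)$. Hence kernels and cokernels inherit a transport. Thus $\Coh^{(F,\Phi)}(X)$ is abelian, and the forgetful functor to sheaves is exact.

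\begin{example}
If $X=\Spec(k)$, a multiplier is a $2$-cocycle $\xi$ on $F$, and we obtain the category $\Rep(F,\xi)$ of projective representations. We write $\Hom_{(F,\xi)}$ for its morphism spaces and $P_{(F,\xi)}(V)$ for its projective covers. For $\xi=1$, its objects are the \emph{right} modules over $k[F]:=\O(F)^*$, and we drop $\xi$ from the notation. \qed
\end{example}

\subsection{Cofree equivariant sheaves}
Put $R:=\O(X)$ and $\M:=\Coh^{(F,\Phi)}(X)$. For a sheaf $N$ on $X$, let
\[
C(N):=p_{1*}\mu^*N.
\]
For $x\in X(B)$, an element of $C(N)_x$ is a rule $f$ that assigns to each point $b$ of $F$ over a $B$-algebra an element $f(b)\in N_{xb}$, compatibly with change of algebra. Define $\theta_a:C(N)_x\to C(N)_{xa}$ by
\begin{equation}\label{eq:cofree}
(\theta_af)(b):=\Phi(x;a,b)\,f(ab).
\end{equation}
For these maps \eqref{eq:transport} is precisely \eqref{eq:cocycle}, so $C(N)\in\M$. The functor $C$ is exact, because $\mu$ is flat. Let $\ev:C(N)\to N$ be the sheaf map $f\mapsto f(1)$.

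\begin{lemma}\label{lem:cofree}
For $S\in\M$, composition with $\ev$ is a bijection
\[
\Hom_\M(S,C(N))\xrightarrow{\cong}\Hom_R(S,N).
\]
\end{lemma}

\begin{proof}
Given $\varphi:S\to N$, put $\tilde\varphi(s)(b):=\varphi(\theta_bs)$. Then $\tilde\varphi$ is equivariant by \eqref{eq:transport} and \eqref{eq:cofree}, and $\ev\circ\tilde\varphi=\varphi$. Any equivariant $\beta:S\to C(N)$ satisfies
\[
\beta(s)(b)=(\theta_b\beta(s))(1)=\beta(\theta_bs)(1),
\]
so $\beta=\tilde\varphi$ for $\varphi=\ev\circ\beta$.
\end{proof}

We recall Morita's theorem in its dual form (see \cite[\S1.8]{EGNO}). Consider a $k$-linear abelian category with finite-dimensional Hom spaces and objects of finite length, and an object $W$ for which $\Hom(-,W)$ is exact and faithful. Then $S\mapsto\Hom(S,W)^*$ is an equivalence onto the finite-dimensional modules over $\End(W)^{\rm op}$, with quasi-inverse
\begin{equation}\label{eq:morita}
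E\longmapsto\Hom_{\End(W)}(E^*,W)\subseteq E\ot_kW.
\end{equation}

\begin{corollary}\label{cor:finite}
Let $W:=C(R^*)$ and $A:=\End_\M(W)^{\rm op}$.
\begin{enumerate}
\item There is an equivalence $\M\simeq A\text{-}{\rm mod}$ that preserves underlying vector spaces. In particular, $\M$ has projective covers.
\item A projective object of $\M$ is projective over $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\Hom_\M(S,W)=\Hom_R(S,R^*)=S^*$, so Morita's theorem gives (1). If $P$ is projective, then $\Hom_R(P,-)=\Hom_\M(P,C(-))$ is exact, which is (2).
\end{proof}

\section{Equivariant sheaves on an orbit}\label{sec:orbit}

Keep $X,F,\Phi,R,\M$ as above, and fix $g\in X(k)$. Let $I$ be the kernel of the homomorphism $R\to\O(F)$ induced by $a\mapsto ga$. The \emph{orbit} of $g$ is $Z:=\Spec(R/I)$. By construction,
\[
\O(Z)\subseteq\O(F),
\]
and hence $Z(k)=gF(k)$. Let $\M_Z\subseteq\M$ be the full subcategory of objects killed by $I$. It is closed under subobjects, quotients and direct sums.

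Let $L\subseteq F$ be the scheme-theoretic stabilizer of $g$, and put $\xi(l,m):=\Phi(g;l,m)$ for $l,m\in L$. The maps $\theta_l$ make the fiber $M_g$ of any $M\in\M$ an object of $\Rep(L,\xi)$.

\subsection{Freeness}

\begin{lemma}\label{lem:free}
Every $S\in\M_Z$ is a free $\O(Z)$-module of rank $\dim_kS_g$.
\end{lemma}

\begin{proof}
Let $n:=\dim_kS_g$. The maps $\theta_a$ with $a\in F(k)$ show that all closed fibers of $S$ on $Z$ have dimension $n$. So there is a surjection $\pi:\O(Z)^n\to S$. Let $u\in F(\O(F))$ be the universal point. Extending scalars from $\O(Z)$ to $\O(F)$, we obtain a surjection
\[
\O(F)^n\longrightarrow S\ot_{\O(Z)}\O(F)=S_{gu}\cong S_g\ot_k\O(F),
\]
where the last isomorphism is $\theta_u^{-1}$. Both ends have dimension $n|F|$, so this surjection is injective. But it kills $\ker\pi\subseteq\O(Z)^n\subseteq\O(F)^n$. Therefore $\ker\pi=0$.
\end{proof}

\subsection{\texorpdfstring{The equivalence $\M_Z\simeq\Rep(L,\xi)$}{The equivalence with Rep(L, xi)}}

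\begin{theorem}\label{thm:orbit}
The fiber at $g$ has the following properties.
\begin{enumerate}
\item For all $M\in\M$ and $S\in\M_Z$, the map
\[
\Hom_\M(M,S)\longrightarrow\Hom_{(L,\xi)}(M_g,S_g)
\]
is bijective.
\item The functor $\M_Z\to\Rep(L,\xi)$, $S\mapsto S_g$, is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:free}, short exact sequences in $\M_Z$ split as sequences of sheaves. Hence $S\mapsto S_g$ is exact on $\M_Z$. By the same lemma, it kills no nonzero object of $\M_Z$.

Let $T:=C(R/\mm_g)$. As a sheaf, $T$ is the coordinate algebra of the scheme $\{(x,b)\mid xb=g\}$, which is a copy of $F$ mapping to $X$ by $b\mapsto gb^{-1}$. Thus $T\in\M_Z$ and $T_g=\O(L)$. By \eqref{eq:cofree}, $T_g$ is the cofree object $C(k)$ of $\Rep(L,\xi)$. Apply Lemma~\ref{lem:cofree} on $X$ and on the point:
\begin{equation}\label{eq:two}
\Hom_\M(M,T)\cong(M_g)^*,\qquad\Hom_{(L,\xi)}(V,T_g)\cong V^*.
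\end{equation}
Both bijections are given by evaluation at $1$. Taking $V=M_g$, we see that (1) holds for $S=T$, and so for every $T^n$.

Now let $V\in\Rep(L,\xi)$. By \eqref{eq:two}, a basis of $V^*$ gives an embedding $V\to T_g^n$. Embedding the cokernel in the same way, we get an exact sequence
\[
0\longrightarrow V\longrightarrow T_g^n\longrightarrow T_g^m.
\]
Its last map is the fiber of a morphism $T^n\to T^m$, by the case of (1) already proved. Let $S'\in\M_Z$ be the kernel of that morphism. Then $S'_g\cong V$ by exactness, so the functor in (2) is essentially surjective. Since $\Hom$ is left exact, (1) holds for $S'$.

Finally, let $S\in\M_Z$ be arbitrary, and construct $S'$ from $V:=S_g$. By (1) for $S'$, the isomorphism $S_g\cong S'_g$ comes from a morphism $S\to S'$. Its kernel and cokernel lie in $\M_Z$ and have zero fiber, so they vanish. Thus $S\cong S'$, and (1) holds for $S$. In particular, the functor in (2) is fully faithful.
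\end{proof}

We denote a quasi-inverse by $\Ind_Z$. With this notation, part (1) is \eqref{eq:intro}.

\begin{remark}
Lemma~\ref{lem:free} applied to $T$ shows that $\O(F)$ is free of rank $|L|$ over $\O(Z)$. So the flatness of the orbit map and the formula $|Z|=|F|/|L|$ come out of the argument and need not be put in. \qed
\end{remark}

\section{\texorpdfstring{Double cosets in $G$ and bicomodules}{Double cosets in G and bicomodules}}\label{sec:double}

\subsection{\texorpdfstring{The categories $\C$ and $\M$}{The categories C and M}}
Let $G$ be a finite group scheme and $\omega\in Z^3(G,\Gm)$. The tensor category $\Coh(G,\omega)$ consists of sheaves on $G$ under convolution, with associator $(U\ot U')\ot U''\to U\ot(U'\ot U'')$ acting by $\omega$. Let $H\subseteq G$ be a closed subgroup scheme, and let $\psi\in C^2(H,\Gm)$ satisfy
\[
d\psi(h,h',h''):=\frac{\psi(h,h'h'')\,\psi(h',h'')}{\psi(hh',h'')\,\psi(h,h')}=\omega(h,h',h'').
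\]
This equation says that $f\mapsto\psi\,\Delta(f)$ makes $\O(H)$ a coalgebra $\O(H)_\psi$ in $\Coh(G,\omega)$. The finite tensor category $\C=\C(G,\omega,H,\psi)$ is the category of $\O(H)_\psi$-bicomodules, with unit $\O(H)_\psi$.

Let $(K,\eta)$ be a second pair of the same kind. From now on, $\M$ is the category of $(\O(H)_\psi,\O(K)_\eta)$-bicomodules in $\Coh(G,\omega)$. Every indecomposable exact $\C$-module category has this form. Indeed, the indecomposable exact $\Coh(G,\omega)$-module categories are the categories of right $\O(K)_\eta$-comodules \cite[Theorem~5.3]{G}, and passing to module functors, that is, to bicomodules, carries them onto those of $\C$ \cite[Proposition~7.11.1 and Theorem~7.12.16]{EGNO}. This explains the interest of $\M$, but plays no role in the proofs.

\subsection{Bicomodules as equivariant sheaves}
Let $F:=H\times K$ act on $G$ by $x(h,t):=h^{-1}xt$. For $a=(h,t)$ and $b=(h',t')$, write $x_1:=xa$ and $x_2:=xab$, and put
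\begin{equation}\label{eq:Phi}
\Phi(x;a,b):=\frac{\psi(h,h')}{\eta(t,t')}\cdot\frac{\omega(x,t,t')\,\omega(h,h',x_2)}{\omega(h,x_1,t')}.
\end{equation}
The next statement is contained in \cite[Propositions~2.13 and 4.1]{GS2}. It can be checked without computing with the pentagon identity.

\begin{proposition}\label{prop:dictionary}
The function $\Phi$ is a multiplier, and $\M\simeq\Coh^{(F,\Phi)}(G)$ by an equivalence that preserves underlying sheaves.
\end{proposition}

\begin{proof}
Convolution is pushforward along multiplication. So, by adjunction, sheaf maps $S\to\O(H)\ot S$ and $S\to S\ot\O(K)$ are the same as families
\[
\lambda_h:S_{hy}\to S_y,\qquad\rho_t:S_{yt}\to S_y.
\]
The counit axioms read $\lambda_1=\rho_1=\id$, and the other bicomodule axioms read
\begin{equation}\label{eq:axioms}
\begin{aligned}
\lambda_{h'}\lambda_h&=\psi(h,h')\,\omega(h,h',y)\,\lambda_{hh'}&&\text{on }S_{hh'y},\\
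\rho_t\rho_{t'}&=\eta(t,t')\,\omega(y,t,t')^{-1}\rho_{tt'}&&\text{on }S_{ytt'},\\
\rho_t\lambda_h&=\omega(h,y,t)\,\lambda_h\rho_t&&\text{on }S_{hyt}.
\end{aligned}
\end{equation}
The first two show that $\lambda_h$ and $\rho_t$ are invertible. Put
\[
\theta_{(h,t)}:=\lambda_h\rho_t^{-1}:S_x\to S_{xt}\to S_{h^{-1}xt}.
\]
Using the third axiom and then the first two, we find on $S_x$
\[
\theta_b\theta_a=\lambda_{h'}\rho_{t'}^{-1}\lambda_h\rho_t^{-1}
=\omega(h,x_1,t')^{-1}(\lambda_{h'}\lambda_h)(\rho_t\rho_{t'})^{-1}
=\Phi(x;a,b)\,\theta_{ab}.
\]

Conversely, given $\theta$ satisfying \eqref{eq:transport}, put $\lambda_h:=\theta_{(h,1)}$ and $\rho_t:=\theta_{(1,t)}^{-1}$. Equation \eqref{eq:transport} for $a=(1,t)$, $b=(h,1)$ gives $\theta_{(h,t)}=\lambda_h\rho_t^{-1}$. The cases $a,b\in H$, then $a,b\in K$, then $a\in H$ and $b\in K$, give the three lines of \eqref{eq:axioms}. The two constructions are mutually inverse and have the same morphisms.

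It is clear that $\Phi$ is normalized. To get \eqref{eq:cocycle}, compute $\theta_c\theta_b\theta_a$ in two ways on the cofree bicomodule $(\O(H)_\psi\ot\O(G))\ot\O(K)_\eta$. The two sides of \eqref{eq:cocycle} then act equally on a pullback of this sheaf. The sheaf is free of rank $|H||K|>0$ over $\O(G)$, so they are equal.
\end{proof}

The orbit of $g\in G(k)$ is the double coset $Z=HgK$. Its stabilizer is $L^g:=H\cap gKg^{-1}$, embedded in $F$ by $l\mapsto(l,g^{-1}lg)$, and \eqref{eq:Phi} restricts to
\begin{equation}\label{eq:xi}
\xi_g(l,m)=\frac{\psi(l,m)}{\eta(g^{-1}lg,g^{-1}mg)}\cdot
\frac{\omega(g,g^{-1}lg,g^{-1}mg)\,\omega(l,m,g)}{\omega(l,g,g^{-1}mg)}.
\end{equation}

\section{\texorpdfstring{Module categories over $\C(G,\omega,H,\psi)$}{Module categories over C(G, omega, H, psi)}}\label{sec:modules}

The sets $Z(k)$ partition $G(k)$ as $Z$ runs over the double cosets. Choose any representative $g\in Z(k)$ for each $Z$.

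\subsection{\texorpdfstring{The simple objects of $\M$}{The simple objects of M}}

\begin{theorem}\label{thm:simples}
Let $\M$ be as in \S\ref{sec:double}.
\begin{enumerate}
\item For each $Z$ there is an equivalence $\Ind_Z:\Rep(L^g,\xi_g)\to\M_Z$, quasi-inverse to the fiber at $g$. As a sheaf, $\Ind_Z(V)\cong\O(Z)\ot_kV$.
\item The objects $\Ind_Z(V)$, with $V$ simple, form a complete and irredundant list of the simple objects of $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:orbit}(2) together with Lemma~\ref{lem:free}.

If $V$ is simple, then $\Ind_Z(V)$ is simple in $\M$, since $\M_Z$ is closed under subobjects. Its support determines $Z$, and its fiber determines $V$. Conversely, let $M\in\M$ be simple. It has a nonzero closed fiber, so by transport $M_g\ne0$ for one of the chosen representatives $g$. Let $V$ be a simple quotient of $M_g$. By \eqref{eq:intro} there is a nonzero morphism $M\to\Ind_Z(V)$, and it must be an isomorphism.
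\end{proof}

\subsection{\texorpdfstring{Projectives in $\M$}{Projectives in M}}
Let $X_Z$ be the union of the connected components of $G$ that meet $Z$. These components are the translates of $G^\circ$ by the points of $Z(k)$, so multiplication is an isomorphism $G^\circ\times Z(k)\cong X_Z$.

\begin{theorem}\label{thm:projectives}
Let $V\in\Rep(L^g,\xi_g)$ be simple, and let $P$ be the projective cover of $\Ind_Z(V)$ in $\M$.
\begin{enumerate}
\item The fiber $P_g$ is isomorphic to $P_{(L^g,\xi_g)}(V)$ in $\Rep(L^g,\xi_g)$.
\item As a sheaf on $G$, $P\cong\O(X_Z)\ot_kP_{(L^g,\xi_g)}(V)$. In particular,
\[
\dim_kP=|G^\circ|\,|Z(k)|\,\dim_kP_{(L^g,\xi_g)}(V).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z'$ be any double coset, with representative $g'$. By \eqref{eq:intro},
\[
\Hom_{(L^{g'},\xi_{g'})}(P_{g'},V')\cong\Hom_\M(P,\Ind_{Z'}(V')),
\]
naturally in $V'$. The right side is exact in $V'$, so $P_{g'}$ is projective. For simple $V'$, the right side is one-dimensional if $Z'=Z$ and $V'\cong V$, and is zero otherwise. Hence $P_g$ is the projective cover of $V$, and $P_{g'}=0$ for $Z'\ne Z$.

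By transport, the closed fibers of $P$ have dimension $\dim_kP_{(L^g,\xi_g)}(V)$ on $Z(k)$ and vanish elsewhere. By Corollary~\ref{cor:finite}(2), $P$ is free over each local factor of $\O(G)$. This proves (2).
\end{proof}

Let $\overline{\M_Z}$ consist of the objects whose composition factors all lie in $\M_Z$. By Theorem~\ref{thm:simples}, these are the objects with support contained in $Z(k)$. The algebra $A$ of Corollary~\ref{cor:finite} is the endomorphism algebra of the forgetful functor from $\M$ to vector spaces, so the action of functions gives a homomorphism $\O(G)\to A$.

\begin{corollary}\label{cor:decomposition}
The category $\M$ and its projective covers are recovered as follows.
\begin{enumerate}
\item $\M=\bigoplus_Z\overline{\M_Z}$. Accordingly $A=\prod_ZA_Z$, with $A_Z\text{-}{\rm mod}\simeq\overline{\M_Z}$.
\item The two-sided ideal $J_Z\subseteq A_Z$ generated by the ideal of $Z$ is nilpotent, and $(A_Z/J_Z)\text{-}{\rm mod}\simeq\M_Z$.
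\item For simple $V$, there is an idempotent $\bar e\in A_Z/J_Z$ with
\[
(A_Z/J_Z)\bar e\cong\Ind_Z\bigl(P_{(L^g,\xi_g)}(V)\bigr).
\]
Any such $\bar e$ lifts to an idempotent $e\in A_Z$, and every lift satisfies $A_Ze\cong P_\M(\Ind_Z(V))$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:projectives}, every $M\in\M$ is a quotient of an object $\bigoplus_ZQ_Z$ with $Q_Z$ supported in $Z(k)$. The images of the $Q_Z$ have disjoint supports, so $M$ is their direct sum. There are no nonzero maps between sheaves with disjoint supports. This proves (1).

The equivalence in (2) is the definition of $\M_Z$. By Theorem~\ref{thm:simples}(2), $J_Z$ kills every simple $A_Z$-module. It therefore lies in the radical, and is nilpotent.

The idempotent $\bar e$ exists because $\Ind_Z(P_{(L^g,\xi_g)}(V))$ is an indecomposable projective $A_Z/J_Z$-module. It lifts because $J_Z$ is nilpotent. The module $A_Ze$ is projective and has the same head as $(A_Z/J_Z)\bar e$, namely $\Ind_Z(V)$.
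\end{proof}

\begin{remark}
Part (3) determines the whole equivariant structure of the cover. By \eqref{eq:morita}, the cover is an explicit subsheaf of $A_Ze\ot_kW$, and its transport is the restriction of \eqref{eq:cofree}. An equivalence with a module category that preserves underlying vector spaces determines the algebra. Hence $A_Z$ is the algebra of the same name in \cite[\S5.2]{GS2}, and the two constructions of the cover agree. \qed
\end{remark}

\begin{remark}
In this section the group structure of $G$ served only to identify $X_Z$ with $G^\circ\times Z(k)$. Everything else holds, with the same proofs, for an arbitrary triple $(X,F,\Phi)$. This includes the conjugation action used in \cite[\S7]{GS2} to describe the center of $\Coh(G,\omega)$. \qed
\end{remark}

\section{Unimodularity}\label{sec:unimodular}

Let $\Gamma$ be a finite group scheme. We use the Larson--Sweedler theorem \cite{LS} in the following form (see also \cite[\S2.1]{Mo}). The algebra $k[\Gamma]$ is Frobenius, and its left integrals form a line $k\Lambda_\Gamma$. The annihilator of the augmentation ideal in $\O(\Gamma)$ is a line $k\sigma_\Gamma$, and $\langle\sigma_\Gamma,\Lambda_\Gamma\rangle\ne0$. The modular character $\delta_\Gamma:\Gamma\to\Gm$ is defined, as in \cite{GS2}, by
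\[
a\Lambda_\Gamma=\eps(a)\Lambda_\Gamma,\qquad\Lambda_\Gamma a=\delta_\Gamma(a)\Lambda_\Gamma\qquad(a\in k[\Gamma]).
\]
For a character $\chi$, let $k_\chi$ be the corresponding right module. For a point $l$ of $\Gamma$ and a function $f$ on $\Gamma$, put $f^l(x):=f(lxl^{-1})$. The next lemma is standard; compare \cite[Lemma~6.14]{GS2}.

\begin{lemma}\label{lem:integrals}
We have $\soc P_\Gamma(k)\cong k_{\delta_\Gamma}$ and $\sigma_\Gamma^l=\delta_\Gamma(l)^{-1}\sigma_\Gamma$.
\end{lemma}

\begin{proof}
Write $P_\Gamma(k)=e\,k[\Gamma]$, where $e$ is a primitive idempotent with $\eps(e)=1$. This module contains $e\Lambda_\Gamma=\Lambda_\Gamma$, which spans a copy of $k_{\delta_\Gamma}$. Its socle is simple, since $k[\Gamma]$ is Frobenius.

Conjugation by $l\in\Gamma(B)$ preserves the augmentation ideal, so $\sigma_\Gamma^l\in B\sigma_\Gamma$. The scalar is found from
\[
\langle\sigma_\Gamma^l,\Lambda_\Gamma\rangle=\langle\sigma_\Gamma,l\Lambda_\Gamma l^{-1}\rangle=\delta_\Gamma(l)^{-1}\langle\sigma_\Gamma,\Lambda_\Gamma\rangle.\qedhere
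\]
\end{proof}

Now take $(K,\eta)=(H,\psi)$, so that $\M=\C$. The orbit of $g=1$ is $H$, its stabilizer is the diagonal copy of $H$, and $\xi_1=1$ by \eqref{eq:xi}. The unit $U=\O(H)_\psi$ lies in $\M_H$ and has one-dimensional fiber at $1$. The maps $\lambda_h,\rho_h:U_h\to U_1$ are multiplication by $\psi(h,1)=1$ and $\psi(1,h)=1$. Hence $\theta_{(h,h)}=\id$ on $U_1$, and $\one\cong\Ind_H(k)$. Recall that a finite tensor category is unimodular if and only if $\soc P(\one)\cong\one$ \cite[\S\S6.4--6.5]{EGNO}.

\begin{theorem}\label{thm:unimodular}
There is an isomorphism
\[
\soc P_\C(\one)\cong\Ind_H(k_\chi),\qquad\chi:=\delta_H^2\,(\delta_G|_H)^{-1}.
\]
Consequently, $\C(G,\omega,H,\psi)$ is unimodular if and only if $\delta_G|_H=\delta_H^2$, whatever $\omega$ and $\psi$ are.
\end{theorem}

\begin{proof}
Let $P:=P_\C(\one)$ and $S:=\soc P$. By Theorem~\ref{thm:projectives}, $P$ is free over $\O(X_H)$ and $P_1\cong P_H(k)$. The object $S$ is semisimple and supported on $H(k)$. So it lies in $\M_H$, it is free over $\O(H)$, and $S_1$ is a nonzero semisimple representation of $H$.

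Let $\mm\subseteq\O(G)$ be the augmentation ideal. By freeness, multiplication by $\sigma_H$ and by $\sigma_G$ gives bijections
\[
S_1\xrightarrow{\cong}\Ann_S(\mm),\qquad P_1\xrightarrow{\cong}\Ann_P(\mm).
\]
The inclusion $S\subseteq P$ therefore defines an injective linear map $j:S_1\to P_1$ by
\begin{equation}\label{eq:j}
\sigma_H\,s=\sigma_G\,j(s).
\end{equation}

Let $l\in H(B)$. At the universal point of $G$, the transport $\theta_{(l,l)}$ is a $B$-linear automorphism $v\mapsto v\cdot l$ of $P\ot_kB$ lying over $x\mapsto l^{-1}xl$. That is,
\[
(fv)\cdot l=f^l\,(v\cdot l)\qquad(f\in\O(G)).
\]
It preserves $S\ot_kB$ and induces the action of $l$ on the fibers $P_1$ and $S_1$. Apply it to \eqref{eq:j} and use Lemma~\ref{lem:integrals}:
\[
\delta_H(l)^{-1}\,j(s\cdot l)=\delta_G(l)^{-1}\,j(s)\cdot l.
\]
Thus $j$ embeds the nonzero semisimple representation $S_1\ot k_{\delta_G\delta_H^{-1}}$ into $P_H(k)$. The socle of $P_H(k)$ is $k_{\delta_H}$, so $S_1\cong k_\chi$ and $S\cong\Ind_H(k_\chi)$. This object is $\one$ exactly when $\chi=1$.
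\end{proof}

\begin{remark}
The socle formula in \cite{GS2} is written for left representations, so the character appearing there is $\chi^{-1}$. \qed
\end{remark}

\end{document}
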